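\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\hk}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lk}{\mathfrak{l}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\tk}{\mathfrak{t}}
\newcommand{\uk}{\mathfrak{u}}
\newcommand{\slk}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\extg}{\Wedge\g}
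\newcommand{\extgg}{(\Wedge\g)^\g}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Super Poisson brackets of invariant forms]{Super Poisson brackets of invariant forms on quadratic Lie algebras and simple Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pinczon and Ushirobira proved that the invariant skew forms on a semisimple Lie algebra commute for the super Poisson bracket. We extend their theorem to current algebras, and to all simple Lie superalgebras with a non degenerate invariant form except $H(2k)$, $k\geq4$, where we show that it fails. For perfect quadratic Lie algebras we find exactly the degrees in which it holds.
\end{abstract}

\maketitle

\section{Introduction}

An invariant scalar product on a Lie algebra defines a bracket of degree $-2$ on skew multilinear forms, the super Poisson bracket. Its restriction to invariant forms governs the invariant $2k$-Lie algebra structures and, in the reductive case, the Gerstenhaber bracket of cyclic cohomology. We ask when this restriction vanishes.

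All Lie algebras and superalgebras below are complex and finite dimensional. We call $\g$ \emph{quadratic} if it carries a non degenerate invariant even (super)symmetric form $B$. We write $\extg$ for the algebra of (super) skew forms on $\g$, $\extgg$ for its invariants and $\{.,.\}$ for the super Poisson bracket (\ref{conv}). Our starting point is a theorem of Pinczon and Ushirobira \cite[Section 8]{PU}:
\begin{center}
\emph{If $\g$ is a semisimple Lie algebra, then $\extgg$ is Poisson commutative.}
\end{center}
Their proof uses complete reducibility. They also point out that the result follows from Kostant's description of the invariants of the Clifford algebra \cite{Kostant}. The identity $\{I,I\}=0$ was known earlier, in the language of generalized Poisson structures, when $I$ is the transgression of a primitive invariant polynomial: see \cite{APP} for simple Lie algebras and \cite{AIPP} for simple Lie superalgebras with non degenerate Killing form. We know of no result covering arbitrary invariants of the algebras studied here, whose modules are in general not completely reducible.

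In Section \ref{S2} we replace complete reducibility by a homotopy formula (\ref{homotopy}) which survives extension of scalars. It yields:
\begin{quote}
\emph{If $\g$ is quadratic and is a direct sum of current algebras $\sk\otimes A$, where $\sk$ is a Lie algebra or superalgebra with non degenerate Killing form and $A$ is a commutative algebra with unit, then $\extgg$ is Poisson commutative} (\ref{current}).
\end{quote}
The theorem of \cite{PU} is the case of Lie algebras with $A=\CC$. All Takiff algebras $\sk\otimes\CC[t]/(t^N)$ are included.

Section \ref{S3} deals with arbitrary quadratic Lie algebras. Commutativity forces $\g=[\g,\g]$, and under this condition the bracket of two invariants is always a coboundary (\ref{general}). One therefore hopes that ``semisimple'' can be replaced by ``perfect''. This is false, and we find the exact range in which it is true:
\begin{quote}
\emph{Invariants of degrees $m$ and $m'$ commute in every perfect quadratic Lie algebra if and only if $\min(m,m')\leq3$} (\ref{general}, \ref{counter}).
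\end{quote}
Consequences for $2k$-Lie algebras are given in (\ref{twok}). We do not obtain a structural description of all perfect quadratic Lie algebras whose invariants commute.

For simple Lie superalgebras the answer is complete. It is proved in Sections \ref{S4} to \ref{S6}:
\begin{quote}
\emph{Let $\g$ be a simple Lie superalgebra with a non degenerate invariant form, even or odd. Then $\extgg$ is Poisson commutative if and only if $\g$ is not a Hamiltonian superalgebra $H(2k)$ with $k\geq4$} (\ref{simple}).
\end{quote}
In particular, commutativity holds for $\psl(n|n)$, $\osp(2n+2|2n)$, $D(2,1;\alpha)$ and $H(6)$, although their Killing forms vanish. The main tool is restriction to the centralizer of the square of an odd element (\ref{restrict}). It is an odd counterpart of Chevalley restriction (see \cite{Sergeev}, and \cite{Shander} for supermatrices). The counterexample for $H(2k)$ uses lowest terms of supertraces in the Clifford algebra, a device we take from the study of symmetric invariants of the Poisson superalgebra \cite{LS}.

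\section{Gradients, a homotopy formula and current algebras}\label{S2}

\subsection{}\label{conv}

Let $\g=\g_{\bar0}\oplus\g_{\bar1}$ be a quadratic Lie superalgebra. We regard $\extg$ as the free supercommutative algebra on odd coordinates of $\g_{\bar0}$ and even coordinates of $\g_{\bar1}$, and denote its parity by $|\cdot|$.

For a supercommutative algebra $R$, extend the bracket and $B$ to $\g_R=R\otimes\g$ by the sign rule. Each $I\in\extg$ has a value $I(x)\in R$ at every odd $x\in\g_R$. Unless otherwise stated, $x$ is the generic odd element, with coordinates in $\extg$, so that $I(x)=I$. We adjoin odd parameters $\zeta,\zeta_1,\zeta_2$ when needed.

The \emph{gradient} $\nabla I\in\extg\otimes\g$ is defined by $dI_x(X)=B(X,\nabla I)$ for odd $X$, and the \emph{super Poisson bracket} is
\[
\{I,I'\}=2(-1)^{|I|+1}B(\nabla I,\nabla I').
\]
For a Lie algebra with orthonormal basis $(X_j)$ one has $\nabla I=\sum\iota_{X_j}I\otimes X_j$, so this is the bracket of \cite[Section 5]{PU}.

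The form $I$ is invariant when $dI_x([Y,x])=0$ for all $R$ and all even $Y\in\g_R$. Since $B([Y,x],\nabla I)=B(Y,[x,\nabla I])$, we have
\begin{equation}\label{inv}
I\in\extgg\iff[x,\nabla I]=0.
\end{equation}

\subsection{}

The next formula is a transposed version of the Casimir homotopy behind Whitehead's lemmas.

\begin{prop}\label{homotopy}
Let $\sk$ be a Lie superalgebra with non degenerate Killing form. There is an odd operator $K$ on $\Wedge\sk\otimes\sk$ such that
\[
\ad(x)\circ K+K\circ\ad(x)=\Id.
\]
\end{prop}

\begin{proof}
Take for $B$ the Killing form, so that the Casimir operator of the adjoint representation is the identity. To avoid signs, set $\pi=\zeta_1\zeta_2$ and choose even elements $Y_i,Z_i$ of $\CC[\zeta_1,\zeta_2]\otimes\sk$ with
\begin{equation}\label{dual}
\sum_iY_i\,B(Z_i,X)=\sum_iZ_i\,B(Y_i,X)=\pi X\quad\text{for all }X.
\end{equation}
Explicitly, take the pairs $(\pi X_j,X_j)$ for an orthonormal basis of $\sk_{\bar0}$, and the pairs $(\zeta_1P_j,\zeta_2Q_j)$, $(\zeta_2Q_j,\zeta_1P_j)$ for a symplectic basis of $\sk_{\bar1}$. Then $\sum\ad(Y_i)\ad(Z_i)=\pi\Id$.

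For even $Y$, the derivations $\iota_YF=B(Y,\nabla F)$ and $\theta_YF=-B(Y,[x,\nabla F])$ satisfy $\iota_Yx=Y$ and $\theta_Yx=[x,Y]$. In terms of supercommutators,
\[
[\ad(x),\iota_Y]=\ad(Y),\qquad[\ad(x),\ad(Y)]=\ad([x,Y])=-[\ad(x),\theta_Y].
\]
Define $K$ by $\pi K=\sum_i\bigl(\ad(Y_i)+\frac12\theta_{Y_i}\bigr)\iota_{Z_i}$. Then
\[
\pi[\ad(x),K]=\pi\Id+\tfrac12\sum_i\ad([x,Y_i])\,\iota_{Z_i}+\tfrac12\sum_i\theta_{Y_i}\ad(Z_i).
\]
By \eqref{dual}, the first sum sends $F\otimes X$ to $\pi[[x,\nabla F],X]$ and the second sends it to the opposite element.
\end{proof}

\subsection{}

We now extend scalars.

\begin{thm}\label{current}
Let $\g=\bigoplus_j\sk_j\otimes A_j$, where each $\sk_j$ is a Lie superalgebra with non degenerate Killing form and each $A_j$ is a finite dimensional commutative associative algebra with unit. For any form $B$ making $\g$ quadratic, $\{I,I'\}=0$ for all $I,I'\in\extgg$.
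\end{thm}

Such a form exists whenever the $A_j$ are Frobenius algebras.

\begin{proof}
We first show that $\ker\ad(x)\subset\operatorname{Im}\ad(x)$ in $\extg\otimes\g$. On the $j$-th summand, $\ad(x)$ involves only the $j$-th component of $x$, so we may assume $\g=\sk\otimes A$.

Put $R=\extg\otimes A$, so that $\extg\otimes\g=\sk_R$. Choose a basis $a_0=1,a_1,\dots,a_d$ of $A$ and write $x=\sum a_ix^{(i)}$, where the $x^{(i)}$ are independent generic odd elements for $\sk$. Since $a_0=1$, the coordinates of $x,x^{(1)},\dots,x^{(d)}$ in a basis of $\sk$ freely generate $R$ over $A$. Hence $R\simeq R'\otimes\Wedge\sk$ for some algebra $R'$, and $x$ becomes the generic odd element for $\sk$. The operator $1\otimes K$ from Proposition \ref{homotopy} gives the inclusion.

By \eqref{inv} we can now write $\nabla I=[x,\alpha]$, and then
\[
B(\nabla I,\nabla I')=\pm B(\alpha,[x,\nabla I'])=0.\qedhere
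\]
\end{proof}

\section{Perfect quadratic Lie algebras and $2k$-Lie algebras}\label{S3}

In this Section, $\g$ is a quadratic Lie algebra and $\partial$ is the differential of $\extg$. We use the classical facts that $\theta_X=[\iota_X,\partial]$, that invariants are cocycles \cite{Koszul}, and that the center of $\g$ is $[\g,\g]^\perp$.

\subsection{}

We begin with what holds in general.

\begin{prop}\label{general}\hfill
\begin{enumerate}
\item If $\extgg$ is Poisson commutative, then $\g$ is perfect.
\item All brackets of invariants are coboundaries if and only if the center of $\g$ is totally isotropic.
\item If $\g$ is perfect, every invariant of degree at most $3$ commutes with all of $\extgg$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $Z\neq0$ is central, then $\omega=B(Z,.)$ is invariant. So is a volume form $\mu$, and $\{\omega,\mu\}=2\iota_Z\mu\neq0$.

(2) With the same notation, $\{\omega,\omega\}=2B(Z,Z)$, so the condition is necessary. For an invariant $I$, every $\iota_XI$ is a cocycle, and
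\begin{equation}\label{exact}
\iota_{[X,Y]}I=\theta_X\iota_YI=\partial\,\iota_X\iota_YI.
\end{equation}
Extend a basis of $[\g,\g]$ to a basis $(X_j)$ of $\g$, with $B$-dual basis $(X^j)$. If $X_j\notin[\g,\g]$, then $X^j$ is central. It therefore lies in $[\g,\g]$ when the center is totally isotropic. Each term of $\sum\iota_{X_j}I\wedge\iota_{X^j}I'$ is then the product of a cocycle and a coboundary.

(3) By \eqref{exact}, every $\iota_XI$ is a coboundary. This excludes non zero invariants of degree $1$ or $2$. In degree $3$, write $\iota_XI=\partial\alpha(X)$. Since $\partial$ is injective on $\g^*$, the map $\alpha\colon\g\to\g^*$ is unique, hence equivariant. We conclude as in \cite{PU}: the form $\sum\alpha(X_j)\wedge\iota_{X^j}I'$ is invariant, so its differential $\sum\iota_{X_j}I\wedge\iota_{X^j}I'$ vanishes.
\end{proof}

\subsection{}

The bound in Proposition \ref{general}(3) is optimal in every bidegree.

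\begin{thm}\label{counter}
For all $m,m'\geq4$, there is a perfect quadratic Lie algebra with invariants $I,I'$ of degrees $m,m'$ such that $\{I,I\}=\{I',I'\}=0$ and $\{I,I'\}\neq0$.
\end{thm}

\begin{proof}
\emph{The algebra.} Let $V=U\oplus\CC e\oplus U'$, with $\dim U=p=m-2$ and $\dim U'=p'=m'-2$. Let $\hk\subset\slk(V)$ consist of the block matrices
\[
\begin{pmatrix}X&*&*\\0&0&*\\0&0&X'\end{pmatrix},\qquad X\in\slk(U),\ X'\in\slk(U').
\]
The corresponding connected group acts by volume preserving affine maps on
\[
\Uc=e+U\subset V\qquad\text{and}\qquad\Uc'=e^*+U'^*\subset V^*.
\]
Let $W$ be the dual of the $\hk$-module of polynomials of degree at most $p+1$ on $\Uc$, taken modulo constants. Define $W'$ in the same way from $\Uc'$ and $p'$. Regard $N=V\oplus W\oplus W'$ as an Abelian Lie algebra and set
\[
\kk=\hk\ltimes N,\qquad\g=\kk\ltimes\kk^*=\hk\oplus N\oplus N^*\oplus\hk^*.
\]
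The duality pairing makes $\g$ quadratic; it is a $T^*$-extension in the sense of \cite{Bordemann}. The subspace $\hk^*$ is an ideal, and $N\oplus N^*$ is Abelian modulo $\hk^*$.

Since $p,p'\geq2$, the semisimple algebra $\slk(U)\oplus\slk(U')$ has no non zero fixed vector in $\hk$, $U$, $U'$, $W\simeq\bigoplus_{j=1}^{p+1}S^jU$, $W'$, or their duals. Moreover $e\in\hk U'$ and $e^*\in\hk U^*$. Thus $[\hk,\g]=\g$, and $\g$ is perfect.

\emph{The invariants.} Denote by $a,u,\varphi,w,w'$ the components of $x$ in $\hk,V,V^*,W,W'$. For $v\in\Uc$, the vector $av$ has $p$ odd coordinates in a basis of $U$. Put
\[
\omega(v)=(av)_1\cdots(av)_p,\qquad\text{so that}\qquad\omega(v)\,av=0.
\]
Define $\omega'(\lambda)$ for $\lambda\in\Uc'$ in the same way, and set
\[
I=\bigl\langle w,\ v\mapsto\omega(v)\langle\varphi,v\rangle\bigr\rangle,\qquad
I'=\bigl\langle w',\ \lambda\mapsto\omega'(\lambda)\langle\lambda,u\rangle\bigr\rangle.
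\]
These forms have degrees $m$ and $m'$, and they are $\hk$-invariant by construction. Since $I$ depends only on $a,\varphi,w$, it remains to check its invariance under $V^*$ and $W$.

An element $Y\in V^*$ changes $\varphi$ by $-aY$, hence $\langle\varphi,v\rangle$ by $\langle Y,av\rangle$. This is annihilated by $\omega(v)$.

An element $Y\in W$ changes $w$ by $-aY$. Hence it changes $I$ by
\[
\pm\bigl\langle Y,\ Q\bigl(\omega(v)\langle\varphi,v\rangle\bigr)\bigr\rangle,\qquad Q=\sum_{i=1}^p(av)_i\frac{\partial}{\partial v_i}.
\]
Again $\omega(v)$ annihilates $Q\langle\varphi,v\rangle$. Also $Q((av)_i)=-\sum_{j\leq p}a_{ij}(av)_j$, so $Q\omega=-\bigl(\sum_{i\leq p}a_{ii}\bigr)\omega=0$. Thus $I$ is invariant, and so is $I'$ by the same argument.

\emph{The brackets.} The gradient of $I$ takes values in $\hk^*\oplus V\oplus W^*$, and that of $I'$ in $\hk^*\oplus V^*\oplus W'^*$. Both spaces are totally isotropic, so $\{I,I\}=\{I',I'\}=0$. Only the pairing of $V$ with $V^*$ contributes to $\{I,I'\}$. As $\langle\lambda,v\rangle=1$ on $\Uc'\times\Uc$, we get
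\[
\{I,I'\}=\pm2\,\langle w,\omega\rangle\wedge\langle w',\omega'\rangle.
\]
The polynomial $\omega$ is not constant, because the restriction of $\omega(v)$ to $\slk(U)$ vanishes exactly when $v=e$. So the first factor is non zero, and likewise the second. They involve disjoint sets of coordinates, so their product is non zero.
\end{proof}

For $m=m'=4$, this algebra has dimension $74$.

\subsection{}

By \cite[Section 9]{PU}, the formula
\[
I(Y_1,\dots,Y_{2k+1})=B(F(Y_1,\dots,Y_{2k}),Y_{2k+1})
\]
identifies cyclic $2k$-cochains $F$ with forms $I$ of degree $2k+1$, and $F$ is a $2k$-Lie algebra structure exactly when $\{I,I\}=0$.

\begin{cor}\label{twok}
On the Lie algebras of Theorem \ref{current}, every invariant cyclic $2k$-cochain, $k\geq1$, is a $2k$-Lie algebra structure. This holds on all perfect quadratic Lie algebras if and only if $k=1$.
\end{cor}

\begin{proof}
The positive assertions follow from Theorem \ref{current} and Proposition \ref{general}(3). For $k\geq2$, take $I+I'$ in Theorem \ref{counter} with $m=m'=2k+1$.
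\end{proof}

\section{The case of simple Lie superalgebras}\label{S4}

\subsection{}\label{list}

The rest of the paper is devoted to the following result.

\begin{thm}\label{simple}
Let $\g$ be a simple Lie superalgebra with a non degenerate invariant supersymmetric form, even or odd. Then $\extgg$ is Poisson commutative if and only if $\g$ is not isomorphic to $H(2k)$ for any $k\geq4$.
\end{thm}

Such a form is unique up to a scalar. By Kac's classification \cite{Kac} (see \cite{BKLS} for a survey of the invariant forms), $\g$ belongs to one of the following classes:
\begin{enumerate}
\item the simple Lie algebras and superalgebras with non degenerate Killing form;
\item $\psl(n|n)$ with $n\geq2$, $\osp(2n+2|2n)$ with $n\geq1$, and $D(2,1;\alpha)$;
\item $H(2k)$ with $k\geq3$ (recall that $H(4)\simeq\psl(2|2)$);
\item $\psq(n)$ with $n\geq3$, and $H(2k+1)$ with $k\geq2$.
\end{enumerate}
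The form is odd in class (4) and even otherwise. Class (1) is covered by Theorem \ref{current}. We treat class (2) in this Section, class (3) in Section \ref{S5} and class (4) in Section \ref{S6}.

\subsection{}

The following Lemma reduces the computation to a small subalgebra.

\begin{lem}\label{restrict}
Let $\g$ be quadratic and $x_0\in\g_{\bar1}$. Assume that $h=\frac12[x_0,x_0]$ is $\ad$-semisimple, and let $\lk$ be its centralizer. Then $\lk$ is quadratic, and the restriction $\extgg\to(\Wedge\lk)^\lk$ is injective and preserves the Poisson bracket.
\end{lem}

\begin{proof}
The decomposition $\g=\lk\oplus\mk$, with $\mk=[h,\g]$, is orthogonal and $\lk$-stable, and $x_0\in\lk$. Write $x=x'+x''$ accordingly. An invariant has weight zero for $h$, so it has no term of degree one in $x''$. Its gradient at $x''=0$ therefore takes values in $\lk$, and restriction preserves the bracket.

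Suppose that an invariant $I\neq0$ restricts to zero. Let $I_d$ be its component of lowest degree $d\geq1$ in $x''$, and let $G\neq0$ be the $\mk$-component of $\nabla I_d$. The part of degree $d-1$ of \eqref{inv} reads $[x',G]=0$.

Modulo the odd coordinates, $\ad(x')|_\mk$ is a square matrix over the polynomial ring $\CC[\g_{\bar1}]$. It is invertible at $x_0$, since $\ad(x_0)^2=\ad(h)$, so it is injective. Filter $\extg$ by the powers of the ideal generated by the odd coordinates. The filtration is finite and its quotients are free over $\CC[\g_{\bar1}]$. Hence $\ad(x')$ is injective on $\extg\otimes\mk$, a contradiction.
\end{proof}

\subsection{}

We apply the Lemma to class (2).

\begin{prop}\label{zero}
If $\g$ is $\psl(n|n)$, $\osp(2n+2|2n)$ or $D(2,1;\alpha)$, then $\extgg$ is Poisson commutative.
\end{prop}

\begin{proof}
Let $\tk$ be the standard Cartan subalgebra. Choose mutually orthogonal isotropic odd roots $\beta_1,\dots,\beta_d$ as follows.
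\begin{itemize}
\item For $\psl(n|n)$, take $\beta_i=\e_i-\delta_i$, $1\leq i\leq n$.
\item For $\osp(2n+2|2n)$, with weights $\e_0,\dots,\e_n,\delta_1,\dots,\delta_n$, take $\beta_i=\e_i-\delta_i$, $1\leq i\leq n$.
\item For $D(2,1;\alpha)$, with roots $\pm2\e_j$ and $\pm\e_1\pm\e_2\pm\e_3$, take the single root $\beta_1=\e_1+\e_2+\e_3$.
\end{itemize}
Let $e_i,f_i$ be root vectors for $\pm\beta_i$ with $B(e_i,f_i)=1$; for $\psl(n|n)$ take the matrix units $E_{i,n+i}$ and $E_{n+i,i}$. Their only non zero brackets are $[e_i,f_i]=h_i$, where $h_i\in\tk$ is dual to $\beta_i$. Apply Lemma \ref{restrict} to $x_0=\sum_j(e_j+jf_j)$, so that $h=\sum_jjh_j$. Inspection of the roots gives
\[
\lk=\tk\oplus\bigoplus_i(\CC e_i\oplus\CC f_i).
\]

Let $I,I'$ be restrictions to $\lk$ of invariants of $\g$. Write $x=\tau+\sum(b_ie_i+c_if_i)$ and $\tau_i=\beta_i(\tau)$. The $b_i,c_i$ are even, and each $\tau_i$ is a non zero odd linear form. Invariance under $\zeta e_i$ and $\zeta f_i$ reads
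\[
c_i\,\iota_{h_i}I+\tau_i\,\partial_{b_i}I=0,\qquad b_i\,\iota_{h_i}I-\tau_i\,\partial_{c_i}I=0.
\]
Apply $\partial_{c_i}$ to the first equation and $\partial_{b_i}$ to the second, and add. We obtain $(2+b_i\partial_{b_i}+c_i\partial_{c_i})\,\iota_{h_i}I=0$. As $I$ is a polynomial, it follows that
\begin{equation}\label{div}
\iota_{h_i}I=0,\qquad\text{and}\qquad\partial_{b_i}I,\ \partial_{c_i}I\ \text{ are divisible by }\tau_i.
\end{equation}
Since $\tau_i^2=0$, only the $\tk$-components of the gradients contribute to $\{I,I'\}$. They take values in $\uk^\perp\subset\tk$, where $\uk$ is the totally isotropic span of the $h_i$. For $\psl(n|n)$ one has $\dim\tk=2n-2$ and $\dim\uk=n-1$. Thus $\uk^\perp=\uk$ and the bracket vanishes.

In the other two cases, $\uk^\perp=\uk\oplus\CC Z$ with $B(Z,Z)=1$, and $\{I,I'\}=\pm2\,\iota_ZI\,\iota_ZI'$. It suffices to show that $\iota_ZI$ is divisible by $\tau_1$. Let $I^0$ be obtained from $I$ by setting $b_1=c_1=0$. By \eqref{div}, $I-I^0$ is divisible by $\tau_1$. So is $\iota_Z(I-I^0)$, because $\beta_1(Z)=0$.

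The space $\tk^0=\{H\in\tk\mid\iota_HI^0=0\}$ contains $h_1$. It is stable under the elements of the Weyl group of $\g_{\bar0}$ that fix $\beta_2,\dots,\beta_d$. For $D(2,1;\alpha)$, the reflections in the roots $2\e_j$ give $\tk^0=\tk$. For $\osp(2n+2|2n)$, identify $\tk$ with $\tk^*$. The reflection in $2\delta_1$ gives $\e_1\in\tk^0$, and the reflection in $\e_0-\e_1$ then gives $\e_0\in\tk^0$; here we can take $Z$ proportional to $\e_0$. In both cases $\iota_ZI^0=0$, as required.
\end{proof}

\section{The Hamiltonian superalgebras $H(2k)$}\label{S5}

\subsection{}\label{ham}

Let $n=2k\geq6$. Let $\Lambda$ be the Grassmann algebra on $\xi_1,\eta_1,\dots,\xi_k,\eta_k$, and put $z_i=\xi_i\eta_i$. Let $\star$ be the Clifford product on $\Lambda[\hbar]$ (see \cite[Section 5]{PU}), normalized by
\[
\xi_i\star\eta_i=z_i+\hbar,\qquad\eta_i\star\xi_i=-z_i+\hbar,
\]
all other pairs of generators anticommuting. Then $z_i\star z_i=\hbar^2$. We write $[f,g]$ for the Poisson bracket of $\Lambda$, the value at $\hbar=0$ of $[f,g]_\star/2\hbar$. Thus
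\[
[\xi_i,\eta_i]=1,\qquad[z_i,\xi_i]=\xi_i,\qquad[z_i,\eta_i]=-\eta_i.
\]
Let $\int f$ be the coefficient of $\Omega=z_1\cdots z_k$ in $f$. This functional vanishes on brackets and on $\star$-supercommutators. We have
\[
\g=H(2k)=\{f\in\Lambda\mid\textstyle\int f=0\}/\CC,\qquad B(f,g)=\int fg.
\]
Elements of $\extg$ are polynomial functions of an odd $x\in\Lambda_R$ with $\int x=0$ which are unchanged by the shift $x\mapsto x+\zeta$.

The outer derivation $\ad(\Omega)$ induces an even derivation $DI=dI_x([\Omega,x])$ of $\extgg$. For $I\in\extgg$ and any $Y\in\Lambda_R$,
\begin{equation}\label{outer}
B([Y,x],\nabla I)=\Bigl(\int Y\Bigr)DI.
\end{equation}

Put $y=\frac12[x,x]$, so that $[x,y]=0$. The constant term $q$ of $y$ is a non zero quadratic form in the even coordinates, and $y-q$ is nilpotent. After inverting $q$, we may define the odd functions
\[
T_m=\int xy^m,\qquad m\in\mathbb Z.
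\]
They are invariant under all of $\Lambda$. From $[xy^{m-1},x]=2y^m$ we get $\int y^m=0$ and
\begin{equation}\label{dT}
(dT_m)_x(X)=\int Xy^m+m\int xy^{m-1}[x,X]=(2m+1)\int Xy^m.
\end{equation}
So $T_m$ is unchanged by shifts. For $m\geq1$ it belongs to $\extgg$, and $\nabla T_m=(2m+1)y^m$. Taking $Y=xy^{m-1}$ in \eqref{outer} gives
\begin{equation}\label{key}
\{T_m,I\}=(2m+1)\,T_{m-1}\,DI,\qquad I\in\extgg,\ m\geq1.
\end{equation}

Now set $r=k-1$, write $\xi,\eta,z$ for $\xi_k,\eta_k,z_k$, and let $A\subset\Lambda$ be the subalgebra generated by $z_1,\dots,z_r$. Let $\int_A$ denote the coefficient of $z_1\cdots z_r$. Choose $\lambda_1,\dots,\lambda_r$ linearly independent over $\mathbb Q$, and put $h=\sum\lambda_iz_i$ and $x_0=\xi+h\eta$. Then $\frac12[x_0,x_0]=h$, and Lemma \ref{restrict} applies. The generic odd element for $\lk$ is
\[
x=\phi+b\xi+c\eta+\tau z.
\]
Here $b,c\in A_R$ are even, $\phi,\tau\in A_R$ are odd, $\int_A\tau=0$, and $\phi$ is taken modulo constants. Subscripts $0,i,ij$ will denote the coefficients of $1,z_i,z_iz_j$. With $t=bc$, we have on $\lk$
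\[
q=t_0,\qquad y=t+\tau(b\xi-c\eta),\qquad y^m=t^m+mt^{m-1}\tau(b\xi-c\eta).
\]
Since $(b\xi+c\eta)\,\tau\,(b\xi-c\eta)=2\tau tz$, it follows that
\begin{equation}\label{Tl}
T_m|_\lk=(2m+1)\int_A\tau t^m.
\end{equation}
As $\Omega$ commutes with $h$, formulas \eqref{outer} and \eqref{key} also hold for all invariants of $\lk$, with the same proofs.

\subsection{}

In view of \eqref{key}, we look for an invariant which is not annihilated by $D$. We first find a rational one, and then a factor that clears its denominator.

\begin{lem}\label{Llem}
Let $\Ec$ be the degree derivation of $\Lambda$, and $L=\int y^{-1}x\,\Ec x$. Then $T_{-1}L$ is a $\g$-invariant element of $(\extg)[q^{-1}]$, and
\[
D(T_{-1}L)=-2(n-2)\,T_{-1}.
\]
\end{lem}

\begin{proof}
Let $Y\in\Lambda_R$ be even. Since $\ad(Y)$ is a derivation whose image is annihilated by $\int$, and since $[y^{-1}x,x]=2$, we have
\begin{align*}
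dL_x([Y,x])&=\int y^{-1}x\,\bigl(\Ec[Y,x]-[Y,\Ec x]\bigr)=\int y^{-1}x\,[(\Ec-2)Y,x]\\
&=-2\int(\Ec-2)Y=-2(n-2)\int Y.
\end{align*}
It remains to check shifts. Multiplying the generators of $\Lambda$ by a scalar $s$ multiplies $T_m$ by $s^{2m+n}$. By \eqref{dT}, this gives $-\int y^{-1}\Ec x=(n-2)T_{-1}$. Therefore
\[
L(x+\zeta)=L(x)-(n-2)\,\zeta\,T_{-1}.
\]
As $T_{-1}^2=0$, the product $T_{-1}L$ is unchanged by shifts.
\end{proof}

\begin{lem}\label{Jlem}
Let $F=(t_1\cdots t_r)^2(t_1^2+\dots+t_r^2)$. There is a constant $C$ such that, for every integer $M\geq C$, there is $J\in\extgg$ divisible by $q^{2(M-C)}$ with
\[
DJ=0,\qquad J|_\lk=q^{2M}\tau_0\sum_{i=1}^r\tau_i\frac{\partial F}{\partial t_i}.
\]
\end{lem}

\begin{proof}
Put $\hat y=x\star x/2\hbar$, a polynomial in $\hbar$ whose value at $\hbar=0$ is $y$. With $N=2r+1$, define
\[
\hat T_m=\frac1{2m+1}\int x\star\hat y^{\star m},\qquad
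S=\sum_{j=0}^N(-1)^j\binom Nj\hat T_{M+N-j}\,\hat T_{M+j}.
\]
A shift does not change $\hat y$, and $\int\hat y^{\star m}=0$ because positive even $\star$-powers of $x$ are supercommutators. Hence $S\in(\extg)[\hbar]$.

The vector fields $x\mapsto[Y,x]_\star/2\hbar$ annihilate $S$. So the lowest non zero coefficient of $S$ in $\hbar$ is invariant under all of $\Lambda$: it lies in $\extgg$ and is annihilated by $D$. By Lemma \ref{restrict}, its restriction is the lowest non zero coefficient of $S|_\lk$.

On $\lk$, the computation leading to \eqref{Tl} remains valid when the product of $A$ is replaced by $\star$. Indeed, $A[\hbar]$ is $\star$-commutative and commutes with $\xi$ and $\eta$, and we have $[z,\xi]_\star=2\hbar\xi$, $[z,\eta]_\star=-2\hbar\eta$, $[\xi,\eta]_\star=2\hbar$ and $\xi\star\eta-\eta\star\xi=2z$. Thus
\[
\hat T_m|_\lk=\int_A\tau\star(b\star c)^{\star m}.
\]
For $s\in\{\pm1\}^r$, the substitution $z_i=\hbar s_i$ is a homomorphism for $\star$. Let $\tau(s)$ and $t(s)$ be the images of $\tau$ and $b\star c$, and put $\sg(s)=s_1\cdots s_r$. Then $\hat T_m|_\lk=(2\hbar)^{-r}\sum_s\sg(s)\,\tau(s)\,t(s)^m$, and so
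\[
S|_\lk=(2\hbar)^{-2r}\sum_{s,s'}\sg(s)\sg(s')\,\tau(s)\tau(s')\,t(s)^Mt(s')^M\bigl(t(s)-t(s')\bigr)^N.
\]
Now $t(s)=q+O(\hbar)$, and
\begin{align*}
\tau(s)\tau(s')&=-\hbar\,\tau_0\sum_i\tau_i(s_i-s_i')+O(\hbar^2),\\
t(s)-t(s')&=\hbar\sum_it_i(s_i-s_i')+O(\hbar^2).
\end{align*}
Hence, up to a non zero constant factor,
\[
S|_\lk=\hbar^2q^{2M}\tau_0\sum_i\tau_i\frac{\partial G}{\partial t_i}+O(\hbar^3),\qquad
G=\sum_{s,s'}\sg(s)\sg(s')\Bigl(\sum_it_i(s_i-s_i')\Bigr)^{2r+2}.
\]
The polynomial $G/(2r+2)!$ is the part of degree $2r+2$ of $\prod_i(-4\sinh^2t_i)$, which is $(-4)^rF/3$. We take for $J$ the appropriate multiple of the coefficient of $\hbar^2$ in $S$.

Finally, $\hat y-q$ lies in the ideal generated by $\hbar$ and the $\xi_i,\eta_i$, and this ideal is $\star$-nilpotent modulo $\hbar^3$. By the binomial formula, $\hat T_m$ is divisible by $q^{m-C}$ modulo $\hbar^3$, with $C$ depending only on $n$. This gives the divisibility of $J$.
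\end{proof}

\begin{prop}\label{fail}
If $\g=H(2k)$ with $k\geq4$, there is $I\in\extgg$ with $\{T_2,I\}\neq0$.
\end{prop}

\begin{proof}
For large $M$, the two Lemmas show that $I=JT_{-1}L$ belongs to $\extgg$. By \eqref{key},
\[
\{T_2,I\}=-10(n-2)\,T_1\,J\,T_{-1}.
\]
On $\lk$, this is a non zero multiple of $q^{2M}$ times the product of the four odd linear forms $\int_A\tau a$, where $a$ runs through
\[
t,\qquad t^{-1},\qquad a'=\sum_i\frac{\partial F}{\partial t_i}\prod_{j\neq i}z_j,\qquad a''=z_1\cdots z_r.
\]
The only constraint on $\tau$ is $\int_A\tau=0$. So it suffices to find $t\in A$ for which $1,t,t^{-1},a',a''$ are linearly independent.

Take $t=1+\nu$ with $\nu=\sum t_iz_i$ generic. The first three elements span the same space as $1$, $\nu$ and $\nu^2-\nu^3+\cdots$. The lowest terms $1,\nu,\nu^2,a',a''$ are non zero, of degrees $0,1,2,r-1,r$ in the $z_i$. This settles the case $r\geq4$. For $r=3$ we have
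\[
\nu^2=2\sum_i\frac{\partial(t_1t_2t_3)}{\partial t_i}\prod_{j\neq i}z_j.
\]
This is not proportional to $a'$, because $F$ and $t_1t_2t_3$ are algebraically independent.
\end{proof}

\subsection{}

The case $k=3$ behaves differently.

\begin{prop}\label{six}
If $\g=H(6)$, then $\extgg$ is Poisson commutative.
\end{prop}

Here $r=2$ and $\tau=\tau_0+\tau_1z_1+\tau_2z_2$. For $i=1,2$, let $w_i\in SO(6)$ exchange $\xi_i$ with $\eta_i$ and $\xi$ with $\eta$. These automorphisms preserve $\lk$, and they fix $\Omega$ and every element of $\extgg$. By Lemma \ref{restrict}, it is enough to prove that the algebra $\Ic$ of elements of $(\Wedge\lk)^\lk$ fixed by $w_1$ and $w_2$ is Poisson commutative.

For even $u\in A_R$, one has
\begin{equation}\label{fields}
\begin{gathered}
{}[\zeta u\xi,x]=\zeta u(c+\tau\xi),\qquad[\zeta u\eta,x]=\zeta u(b-\tau\eta),\\
{}[uz,x]=u(b\xi-c\eta).
\end{gathered}
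\end{equation}
Give weight $1$ to the coordinates of $\tau$, weight $-1$ to those of $\phi$, and weight $0$ to the others. The fields \eqref{fields} are homogeneous, so $\Ic=\bigoplus_{j\leq3}\Ic_j$ is graded by weight. The bracket adds weights, and $D$ preserves each $\Ic_j$.

After inverting $q=b_0c_0$, write
\[
\log(b/b_0)-\log(c/c_0)=\gamma_1z_1+\gamma_2z_2+\gamma z_1z_2.
\]
Then $b_0^{\pm1},c_0^{\pm1},t_1,t_2,t_{12},\gamma_1,\gamma_2,\gamma$ are coordinates for $(b,c)$. Invariance under $z$, $z_1z$ and $z_2z$ shows that each $I\in\Ic$ is a polynomial in $q^{\pm1},t_1,t_2,t_{12},\gamma$ and the odd coordinates. Moreover $D=2\partial/\partial\gamma$, so $D$ is locally nilpotent. The automorphism $w_1$ changes the signs of $\tau_0,\tau_2,t_1,t_{12}$ and fixes $\tau_1,t_2,q,\gamma$. The action of $w_2$ is obtained by exchanging the indices $1$ and $2$.

By \eqref{fields}, the element $Y=\zeta u(b\xi-c\eta)/2t$ changes $t$ by $\zeta u\tau$ and fixes $b/c$, $\phi$ and $\tau$. Take $u=z_1z_2,z_1,z_2,1$, and write $\partial_1,\partial_2,\partial_{12}$ for the derivatives in $t_1,t_2,t_{12}$. We find that $\Ic$ is annihilated by
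\begin{equation}\label{ops}
\tau_0\partial_{12},\qquad\tau_0\partial_1+\tau_2\partial_{12},\qquad\tau_0\partial_2+\tau_1\partial_{12},\qquad\tau_0\partial_q+\tau_1\partial_1+\tau_2\partial_2.
\end{equation}
For $Y=\zeta u(b\xi+c\eta)/2t$ we have $[Y,x]=\zeta u+[\zeta u\tau z/2t,x]$. By \eqref{outer}, this gives $dI_x(\zeta u)=-\frac12\zeta\bigl(\int_Au\tau t^{-1}\bigr)DI$. The left hand side vanishes for $u=1$. Consequently, for $I\in\Ic$,
\begin{equation}\label{psi}
T_{-1}\,DI=0,\qquad\text{and $I$ is independent of $\phi$ if $DI=0$.}
\end{equation}
Finally, put
\[
\sigma=\tau_0t_{12}+\tau_1t_2+\tau_2t_1,\qquad P_f=f(q)\,\sigma+f'(q)\,\tau_0t_1t_2.
\]
By \eqref{Tl}, $T_m=m(2m+1)P_{q^{m-1}}$ on $\lk$.

\begin{lem}\label{low}
One has $\Ic_j=0$ for $j<0$ and $\Ic_0=\CC$. The space $\Ic_1$ is spanned by the $T_m$, $m\geq1$.
\end{lem}

\begin{proof}
Let $0\neq I\in\Ic_j$ with $j\leq1$, and assume first that $DI=0$. Then $I$ involves neither $\gamma$ nor $\phi$, so $j\geq0$. If $j=0$, then \eqref{ops} shows that $I$ is constant. If $j=1$, write $I=\tau_0G_0+\tau_1G_1+\tau_2G_2$. Then \eqref{ops} gives, for $i=1,2$,
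\[
\partial_{12}G_i=\partial_iG_i=0,\qquad\partial_2G_1=\partial_1G_2=\partial_{12}G_0,\qquad\partial_qG_i=\partial_iG_0.
\]
The common value $f$ in the middle equations depends only on $q$. By $w_2$ and $w_1$, the function $G_1$ is odd in $t_2$ and $G_2$ is odd in $t_1$. Therefore $G_1=ft_2$, $G_2=ft_1$ and $G_0=ft_{12}+f't_1t_2+g(q)$, and $w_1$ forces $g=0$. Thus $I=P_f$. Setting $c=1$ shows that $f$ is a polynomial, so $I$ is a combination of the $T_m$, $m\geq1$.

Suppose now that $DI\neq0$. Applying a power of $D$, we may assume that $D^2I=0$. Then $DI$ is a non zero constant, or $P_f$ for a non zero polynomial $f$. By \eqref{psi}, it is annihilated by $P_{q^{-2}}$. This excludes a constant. Since $P_fP_g=(fg'-f'g)\,\sigma\tau_0t_1t_2$, it also forces $f\in\CC q^{-2}$, a contradiction.
\end{proof}

\begin{lem}\label{two}
If $I\in\Ic_2$, then $T_m\,DI=0$ for all $m$.
\end{lem}

\begin{proof}
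The terms of $DI$ involving $\phi$ are divisible by $\tau_0\tau_1\tau_2$. They are annihilated by each $\tau_i$ and by the operators \eqref{ops}. Write the remaining part as
\[
\tau_1\tau_2G_0+\tau_2\tau_0G_1+\tau_0\tau_1G_2.
\]
From \eqref{ops} we get $\partial_{12}G_0=0$, $\partial_{12}G_2=-\partial_1G_0$ and $\partial_{12}G_1=-\partial_2G_0$. From \eqref{psi} we get
\[
(t_{12}-2t_1t_2/q)\,G_0+t_2G_1+t_1G_2=0.
\]
Applying $\partial_{12}$ gives $G_0=(t_1\partial_1+t_2\partial_2)G_0$, so $G_0$ is homogeneous of degree one in $(t_1,t_2)$. But invariance under $w_1w_2$ makes $G_0$ even in $(t_1,t_2)$. Hence $G_0=0$, that is, $\tau_0\,DI=0$. Then \eqref{psi} gives $\sigma\,DI=0$, so $P_f\,DI=0$ for every $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{six}]
There are no non zero elements of weight greater than $3$. By Lemma \ref{low}, only the brackets $\{T_m,I\}$ with $I\in\Ic_1\oplus\Ic_2$ remain. They vanish by \eqref{key}, Lemma \ref{two} and the equality $D\Ic_1=0$.
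\end{proof}

\section{Odd invariant forms}\label{S6}

\subsection{}

When $B$ is odd, the Poisson bracket is again defined by contracting differentials with the inverse of $B$. It is $\g$-equivariant and odd: $|\{I,I'\}|=|I|+|I'|+1$. It therefore vanishes on $\extgg$ as soon as all invariants are even.

\begin{lem}\label{even}
If $[x_0,\g_{\bar1}]=\g_{\bar0}$ for some $x_0\in\g_{\bar1}$, then every element of $\extgg$ is even.
\end{lem}

\begin{proof}
Let $I\neq0$ be an odd invariant, and let $I_d$ be its component of lowest degree $d\geq1$ in the odd coordinates. Let $x_{\bar1}$ be the $\g_{\bar1}$-component of $x$. For $Y\in\g_{\bar1}$, the part of degree $d-1$ of the invariance condition under $\zeta Y$ is $\iota_{[Y,x_{\bar1}]}I_d=0$. For $x_{\bar1}$ in a dense open subset of $\g_{\bar1}$, the vectors $[Y,x_{\bar1}]$ fill $\g_{\bar0}$. Hence $I_d=0$, a contradiction.
\end{proof}

\begin{prop}\label{odd}
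If $\g=\psq(n)$ with $n\geq3$, or $\g=H(2k+1)$ with $k\geq2$, then $\extgg$ is Poisson commutative.
\end{prop}

\begin{proof}
Here $\dim\g_{\bar0}=\dim\g_{\bar1}$. By Lemma \ref{even}, it suffices to find $x_0\in\g_{\bar1}$ with $\ad(x_0)$ injective on $\g_{\bar1}$.

For $\psq(n)$, one has $\g_{\bar1}=\slk(n)$ and $\g_{\bar0}=\mathfrak{gl}(n)/\CC$, and the bracket of odd elements is the anticommutator. Take $x_0=\operatorname{diag}(1,\dots,1,1-n)$. No two eigenvalues have sum zero, so $x_0Y+Yx_0$ is scalar only for $Y\in\CC x_0^{-1}$. The trace of $x_0^{-1}$ is non zero, which gives injectivity.

For $H(2k+1)$, adjoin to the algebra $\Lambda$ of \ref{ham} a generator $v$, orthogonal to the others, with $[v,v]=2$. Let $A$ now be generated by $z_1,\dots,z_k$, and let $\int_A$ be the coefficient of $z_1\cdots z_k$. Take $h=\sum_{i=1}^k\lambda_iz_i$, with the $\lambda_i$ linearly independent over $\mathbb Q$, and $x_0=(1+h)v$. This lies in $\g$ because $k\geq2$.

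The operator $\ad(x_0)$ commutes with $\ad(h)$. Its square is $2\ad(h)+\ad(h^2)$, and $\ad(h^2)$ is nilpotent. So $\ad(x_0)$ is invertible on $[h,\g]$. On the odd part of the centralizer of $h$, it is the map
\[
uv\longmapsto2(1+h)u\in A/\CC,\qquad u\in A,\quad\int_Au=0.
\]
This map is injective because $\int_A(1+h)^{-1}=(-1)^kk!\,\lambda_1\cdots\lambda_k\neq0$.
\end{proof}

Theorem \ref{current} and Propositions \ref{zero}, \ref{fail}, \ref{six} and \ref{odd} cover the list in \ref{list}. This proves Theorem \ref{simple}.

\end{document}
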